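\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathbf i}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Semi-classical conformal blocks on the torus]{A short proof of Zamolodchikov's conjecture for semi-classical conformal blocks on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

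\begin{abstract}
Zamolodchikov's conjecture predicts that Virasoro conformal blocks exponentiate at large central charge. For the one-point block on the torus this is the main theorem of a paper by Desiraju, Ghosal and Prokhorov, who argue through asymptotics of Gaussian multiplicative chaos. We give a short proof by applying the contraction principle and Gronwall's inequality to the BPZ equation, uniformly in the central charge. The convergence is locally uniform on the disc $|q|<1/50$. We also obtain the solution and the accessory parameter of the Lam\'e equation, and their relation to the non-autonomous elliptic Calogero--Moser model. Several formulas of the original statement are corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conformal blocks are the universal power series from which the correlation functions of a two-dimensional conformal field theory are assembled \cite{BPZ84}. In Liouville theory the central charge is $c=1+6Q^2$, with $Q=\frac\gamma2+\frac2\gamma$ and $\gamma\in(0,2)$. Ghosal, Remy, Sun and Sun \cite{GRSS24} expressed the one-point block $\cG^\alpha_{\gamma,P}(q)$ on the torus of nome $q=e^{\ii\pi\tau}$ as a moment of a Gaussian multiplicative chaos (GMC) measure. They also constructed a deformed block $\psi^\alpha_{\gamma/2,P}(z,q)$, which solves a Belavin--Polyakov--Zamolodchikov (BPZ) equation.

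The limit $\gamma\to0$ of these two functions is the subject of \cite[Theorem 1.1]{DGP24}. Our purpose is to give an elementary proof of that theorem, in the following form. The blocks and the covariance $K_q$ are defined in Section \ref{sec:blocks}, and the elliptic functions in Appendix \ref{app:ell}.

\begin{theorem}\label{thm:main}
Let $\alpha_0\in(-4,2)$, $P_0\in\mathbb R$, $\alpha=\alpha_0/\gamma$, $P=P_0/\gamma$ and $r_0=1/50$.
\begin{enumerate}
\item For every $r<r_0$ and all small $\gamma$, the block $\cG^\alpha_{\gamma,P}$ is holomorphic and has no zeros on $|q|\le r$. Uniformly on this disc,
\begin{equation}\label{eq:limit}
\lim_{\gamma\to0}\gamma^2\log\cG^\alpha_{\gamma,P}(q)=f(q)=\frac{\alpha_0^2(\alpha_0-4)^2}{8(4+P_0^2)}\,q^2+O(q^4).
\end{equation}
The function $f$ is holomorphic on $|q|<r_0$, and its Taylor coefficients are given by the recursion of Lemma \ref{lem:contraction}.

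\item With the constant $\kappa(\alpha_0,P_0)$ of \eqref{eq:kappa}, put
\begin{equation}\label{eq:phi}
\phi(q;\alpha_0,P_0)=f(q)+\frac{P_0^2}{2}\log q+\frac{\alpha_0(\alpha_0-4)}{2}\log\eta(q)+\kappa(\alpha_0,P_0).
\end{equation}
Then $\widetilde\Gamma=\lim_{\gamma\to0}e^{-\phi/\gamma^2}\psi^\alpha_{\gamma/2,P}$ exists locally uniformly for $|q|<r_0$, $0\le\Im z<\Im\tau$, $z\notin\mathbb Z$. For each $q$ it is a nonzero solution of the Lam\'e equation
\begin{equation}\label{eq:Lame}
\Big(\partial_z^2-\frac{\alpha_0}{4}\Big(\frac{\alpha_0}{4}-1\Big)\wp(z)+\frac{\pi\ii}{2}\partial_\tau\phi\Big)\widetilde\Gamma=0,
\qquad \widetilde\Gamma(z+1)=e^{\pi P_0/2}\,\widetilde\Gamma(z).
\end{equation}

\item For $q\in(0,r_0)$ there is a probability density $\mu_q$ on $(0,1)$ that solves
\begin{equation}\label{eq:fixed}
\mu_q(\xi)=\frac{1}{\Xi_q}\,\theta_1(\xi)^{-\frac{\alpha_0}{2}}e^{\pi P_0\xi+\frac12h_q(\xi)},\qquad
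h_q(\xi)=-\frac{\alpha_0}{2}\int_0^1K_q(\xi-\xi')\mu_q(\xi')\,d\xi',
\end{equation}
where $\Xi_q$ is the normalizing integral, and for which
\begin{align}
f(q)&=-\alpha_0\log\Xi_q+\frac{\alpha_0}{4}\int_0^1h_q\,\mu_q\,d\xi-\frac{\alpha_0^2}{24}\log q-\alpha_0^2\log\eta(q)+\mathrm{const},\label{eq:fint}\\
\widetilde\Gamma(z)&=C_1(q)\,e^{\pi P_0z/2}\,\theta_1(z)^{\frac{\alpha_0}{4}}\exp\Big(-\frac{\alpha_0}{4}\int_0^1\log\theta_1(z+\xi)\,\mu_q(\xi)\,d\xi\Big).\label{eq:Gint}
\end{align}
The constant is fixed by $f(0)=0$, and $C_1(q)\ne0$ is fixed by \eqref{eq:Gseries}.

\item Let $m=(2-\alpha_0)/4$, let $|e^{\ii\pi\tau_\star}|<r_0$, and choose the upper or the lower sign. Up to $(u,v)\mapsto(-u,-v)$, exactly one solution of the Calogero--Moser system \eqref{eq:CM} has the following properties: $u\to0$ and $2uv\to\mp m$ as $\tau\to\tau_\star$; its A-cycle monodromy has trace $2\cosh(\pi P_0/2)$; and its Hamiltonian lies on the principal branch,
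\begin{equation}\label{eq:branch}
\big|H(\tau_\star)-2m^2\eta_1(\tau_\star)-\tfrac14\pi^2P_0^2\big|<2\pi^2 .
\end{equation}
For this solution
\begin{equation}\label{eq:acc}
\frac{\pi\ii}{2}\,\partial_\tau\phi(q;\alpha_0\mp2,P_0)\Big|_{\tau=\tau_\star}=-H(\tau_\star)\mp2m\,\eta_1(\tau_\star).
\end{equation}
\end{enumerate}
\end{theorem}

The series for $f$, and hence $\partial_\tau\phi$, is defined on $|q|<r_0$ for all $\alpha_0\in[-6,6]$. Thus \eqref{eq:acc} makes sense on the whole range of $\alpha_0$.

\begin{remark}\label{rem:corrections}
The parameter ranges are those of \cite[Theorem 1.1]{DGP24}. Some formulas of that statement cannot hold as printed, and we have replaced them as follows.
\begin{enumerate}
\item[(a)] There the limit \eqref{eq:limit} is said to equal $\phi$ plus a constant. For $\alpha_0=0$ the block is $q^{1/12}/\eta(q)$, so $f=0$, whereas $\phi=\frac12P_0^2\log q$. The correct relation \eqref{eq:phi} is the one in \cite[Proposition 4.4]{DGP24}.
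\item[(b)] Part (3) replaces the closed formulas for $\phi$ and $\widetilde\Gamma$. Like them, it is built from a Cameron--Martin shift $h_q$ and a normalizing integral. It uses the covariance of the $q$-dependent field, and needs no auxiliary function $\mathfrak R_{z,q}$. To see that a correction is necessary, take $\alpha_0=0$. Then \eqref{eq:psi} gives
$\widetilde\Gamma=\theta_1'(0)^{1/3}e^{\pi P_0z/2}(\int_0^1e^{\pi P_0\xi}d\xi)^{1/2}$,
and the printed formula lacks the first factor. Also, in the printed $\phi$ the terms containing $P_0$ see $q$ only through $\log q$ and a Gaussian variable of size $O(q^3)$. But the coefficient of $q^2$ in \eqref{eq:limit}, which agrees with the first level of the Virasoro block, depends on $P_0$.
\item[(c)] In \cite{DGP24} the identity \eqref{eq:acc} has $m^2=(2-\alpha_0)^2$ and right side $-H(\tau_\star)/4$. Section \ref{sec:CM} shows that a zero of $u$ produces a Lam\'e equation with coupling $m(m\pm1)$. This forces our value of $m$, and the same computation produces the term $\eta_1$. The sign and the branch \eqref{eq:branch} specify which solution is meant. They are needed because both signs occur, and the trace determines the Floquet exponent only up to sign and integer shifts.
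\end{enumerate}
We do not address the remark following \cite[Theorem 1.1]{DGP24} on radii larger than $1/2$.
\end{remark}

\subsection{Zamolodchikov's conjecture and earlier work}
Exponentiation was conjectured in \cite{Zam86}. At the level of formal power series it was obtained by the oscillator method for four points on the sphere in \cite{BDK20}, and for general blocks in \cite{GH26}. Convergence at a fixed central charge is studied in \cite{GRSS24,LF26}. The limiting series, and perturbation series for the Lam\'e equation, are studied in \cite{Men18,Men25,Tak03}. The limit \eqref{eq:limit} requires in addition a bound that is uniform in $\gamma$. The closest work is \cite{DGP24}, which approaches this through moments of GMC of order $\gamma^{-2}$, quadratic chaos, tightness, and a Hamilton--Jacobi equation for a second deformed block.

Several of our ingredients are known. The passage from the BPZ equation to an accessory parameter is the monodromy method of the physics literature \cite{LLNZ14,Pia14}. The BPZ equation on the torus is the non-stationary Lam\'e equation. Its series solutions, including the normalization by the constant term used below, appear in \cite{AL18,HL24}. Shiraishi \cite[Conjecture 7.8]{Shi19} predicted that this constant term carries the essential singularity of the stationary limit. The recovery of the one-point block from the deformed one at $z=0$ comes from \cite{GRSS24,DGP24}, and the idea of a formula in terms of $h_q$ from \cite{DGP24}. The degeneration to the Lam\'e equation at a zero of $u$ is found in \cite{BGG22}; see also \cite{CKL16}. Our contribution is the pair of uniform estimates in Section \ref{sec:uniform} and the exact factorization \eqref{eq:factorG}, which together replace all asymptotic analysis of GMC.

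\subsection{Ideas of the proof}
Put $\eps=\gamma^2/4$, $t=q^2$ and $x=e^{2\pi\ii z}$. After explicit factors are removed, we seek a solution of the BPZ equation of the form $e^{F(t)/\eps}\Phi(x,t)$, where $\Phi$ has constant term $1$ in $x$. The equation for $\Phi$ involves no negative power of $\eps$, and its denominators have real part at least $1$ for every $\eps\ge0$. A single contraction therefore constructs $F$ and $\Phi$ for all $\eps\ge0$, near the middle circle of the torus.

Gronwall's inequality then carries $\Phi$ to the puncture $x=1$. The loss is a factor $e^{C\eps k}$ in the coefficient of $t^k$, which does not affect the radius of convergence in the limit. At the puncture the deformed block becomes the one-point block, and we find
\[
\cG^\alpha_{\gamma,P}(q)=\frac{q^{1/12}}{\eta(q)}\;e^{F(t)/\eps}\;\frac{\fc(t)}{\fc(0)},
\]
where $F$ and $\fc$ converge as $\eps\to0$ and $\fc$ has no zeros. This is the exponential structure.

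\subsection{Outline of the paper}
Section \ref{sec:blocks} recalls the definitions and the results we take from \cite{GRSS24}. Section \ref{sec:uniform} contains the estimates, and Section \ref{sec:limit} proves parts (1) and (2) of Theorem \ref{thm:main}. Parts (3) and (4) concern only the limiting ordinary differential equation. They are proved in Sections \ref{sec:integral} and \ref{sec:CM}.

\section{Probabilistic conformal blocks}\label{sec:blocks}

Throughout, $P=P_0/\gamma$ and
\[
\eps=\frac{\gamma^2}{4},\qquad \nu=-\frac{\ii P_0}{4},\qquad t=q^2,\qquad x=e^{2\pi\ii z},\qquad y=\frac tx,\qquad x^\nu:=e^{\pi P_0z/2}.
\]
The strip $0<\Im z<\Im\tau$ corresponds to the annulus $|t|<|x|<1$.

\subsection{The one-point block}
For $q\in[0,1)$, let $Y(\cdot\,;q)$ be the centred Gaussian field on $[0,1]$ with covariance $K_q(\xi-\xi')$, where
\begin{equation}\label{eq:K}
K_q(\xi)=\sum_{n\ge1}k_n\cos2\pi n\xi=-2\log|\theta_1(\xi)|+2\log(q^{1/6}\eta),\qquad k_n=\frac2n\,\frac{1+t^n}{1-t^n}.
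\end{equation}
Let $M_q=e^{\frac\gamma2Y(\xi;q)}d\xi$ be its GMC measure, normalized to have mean $d\xi$. The mass of an interval has finite moments of all real orders $p<1/\eps$; see \cite{RV14}.

\begin{definition}
For $\alpha\in(-4/\gamma,Q)$ and $q\in(0,1)$, set
\begin{equation}\label{eq:G}
\cG^\alpha_{\gamma,P}(q)=\frac1{Z^\alpha}\,\EE\Big[\Big(\int_0^1\theta_1(\xi)^{-\frac{\alpha\gamma}{2}}e^{\pi P_0\xi}M_q(d\xi)\Big)^{-\alpha/\gamma}\Big],
\end{equation}
where
\[
Z^\alpha=q^{\frac1{12}(\frac{\alpha\gamma}{2}+\frac{\alpha^2}{2}-1)}\eta^{\alpha^2+1-\frac{\alpha\gamma}{2}}\cA(\alpha),\qquad
\cA(\alpha)=\EE\Big[\Big(\int_0^1(2\sin\pi\xi)^{-\frac{\alpha\gamma}{2}}e^{\pi P_0\xi}M_0(d\xi)\Big)^{-\alpha/\gamma}\Big].
\]
\end{definition}

\subsection{The deformed block}
We label $\psi^\alpha_{\gamma/2,P}$ by $l=\frac{\gamma^2}{8}-\frac{\alpha\gamma}{4}$, and write $g=l(l+1)$. The admissible range $\alpha\in(-\frac4\gamma+\frac\gamma2,Q)$ is exactly $l\in(-\frac12,1)$.

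\begin{definition}
For $l\in(-\frac12,1)$, $q\in(0,r_0)$, $z$ in the strip and $\gamma$ small, set
\begin{equation}\label{eq:psi}
\psi_l(z,q)=\psi^\alpha_{\gamma/2,P}(z,q)=\cW\,x^\nu\,\EE\Big[\Big(\int_0^1\Big(\frac{\theta_1(z+\xi)}{\theta_1(z)}\Big)^{\eps}\theta_1(\xi)^{2l-\eps}e^{\pi P_0\xi}M_q(d\xi)\Big)^{l/\eps}\Big],
\end{equation}
where $\cW=q^{\frac{P^2}{2}+\frac l6-\frac{l^2}{6\eps}}\,\theta_1'(0)^w$ and $w=\frac{2l(1-l)}{3\eps}+\frac l3$.
\end{definition}

Powers of $\theta_1$ are defined by \eqref{eq:logtheta}. The argument of the integrand is then $O(\eps)$, and the outer power is the principal one. Other branch conventions only multiply $\psi_l$ by a constant. Note that $x^{-\nu}\psi_l$ is $1$-periodic in $z$.

The following results are also the starting point of \cite{DGP24}. Each concerns a fixed $\gamma$.

\begin{theorem}[\cite{GRSS24}, Theorem 1.1, Proposition 3.2 and Theorem 3.5]\label{thm:GRSS}\leavevmode
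\begin{enumerate}
\item[(a)] The function $\cG^\alpha_{\gamma,P}$ extends holomorphically to a neighbourhood of $q=0$. Its Taylor series is the Virasoro block; in particular $\cG^\alpha_{\gamma,P}(0)=1$.
\item[(b)] For some $r>0$, possibly depending on all parameters, $q^{-\frac{P^2}{2}-\frac{g}{6\eps}}\psi_l$ extends from small $q>0$ to a holomorphic function on $\{|q|<r,\ 0<\Im z<\frac34\Im\tau\}$, where $\Im\tau=\infty$ at $q=0$. On this set
\begin{equation}\label{eq:BPZ}
\big(\partial_z^2-g\,\wp(z)+2\pi\ii\,\eps\,\partial_\tau\big)\psi_l=0 .
\end{equation}
\end{enumerate}
\end{theorem}

We also use the exact value of $\cA(\alpha)$ from \cite{GRSS24}, recalled in Appendix \ref{app:A}. It enters only through the $q$-independent normalization in part (2).

\begin{remark}
For complex $q$, the blocks mean the analytic continuations of their germs at $q=0$. These agree with \eqref{eq:G} and \eqref{eq:psi} for real $q$, because the expectations are real-analytic in $q$. Indeed, for complex $q$ near a real $q_1$, the deterministic weights change by a holomorphic factor close to $1$. The Fourier modes of $Y$ are independent with variances $k_n$, and $k_n(q)/k_n(q_1)-1=O(|q-q_1|\delta^n)$ for some $\delta<1$. Hence the Wick normalization is holomorphic in $q$. For any $p<\infty$, so is the density of the law of $Y(\cdot\,;q)$ with respect to that of $Y(\cdot\,;q_1)$, as an $L^p$-valued function near $q_1$. H\"older's inequality concludes, since moments of slightly higher order are finite.
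\end{remark}

\section{Uniform estimates for the BPZ equation}\label{sec:uniform}

Let $D=x\partial_x$, taken at fixed $t$, and put
\[
L_\eps=D^2+2\nu D+\eps\,t\partial_t,\qquad
U=\sum_{n\ge1}n\,\frac{x^n+y^n}{1-t^n}=\frac{x}{(1-x)^2}+R,\qquad R=\sum_{n\ge1}\frac{n\,t^n(x^n+x^{-n})}{1-t^n}.
\]
We have $\partial_z=2\pi\ii D$, $\partial_\tau=2\pi\ii\,t\partial_t$ and $\wp=-4\pi^2U-2\eta_1$. Therefore the substitution
\begin{equation}\label{eq:Psi}
\psi=q^{P^2/2}\,\eta^{2g/\eps}\,x^\nu\,\Psi\qquad\text{turns \eqref{eq:BPZ} into}\qquad L_\eps\Psi=gU\Psi .
\end{equation}
If $\Psi=e^{F(t)/\eps}\Phi$ and $E=tF'(t)$, this becomes
\begin{equation}\label{eq:Phi}
L_\eps\Phi=(gU-E)\Phi ,
\end{equation}
which makes sense at $\eps=0$ as well. In that case \eqref{eq:Phi} says that $X=x^\nu\Phi$ solves
\begin{equation}\label{eq:X}
X''=(g\wp-\mathcal E)X,\qquad \mathcal E=-\tfrac14\pi^2P_0^2-2g\eta_1-4\pi^2E .
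\end{equation}

For a power series $a=\sum_{j,k\ge0}a_{jk}x^jy^k$, put $\|a\|_r=\sum|a_{jk}|r^{j+k}$. This is a Banach algebra norm. Let $\langle a\rangle=\sum_ka_{kk}t^k$, which is the constant term of $a$ in $x$ at fixed $t$.

\begin{lemma}\label{lem:contraction}
Let $g\in[-4,4]$ and $\eps\ge0$. Equation \eqref{eq:Phi} has a unique power series solution $(\Phi,E)$ with $\langle\Phi\rangle=1$ and $E=E(t)$. It is given by the recursion
\begin{equation}\label{eq:rec}
E=\langle gU\Phi\rangle,\qquad
\Phi_{jk}=\frac{\big((gU-E)\Phi\big)_{jk}}{(j-k)^2+2\nu(j-k)+\eps k}\quad(j\ne k).
\end{equation}
It satisfies $E(0)=0$, $\|\Phi-1\|_{r_0}\le\frac12$ and $\|E\|_{r_0}\le\frac3{10}$. Put $F(t)=\int_0^tE(t')\,dt'/t'$. If $g=g(\eps)$ is smooth, then $F$ has a right derivative in $\eps$ at $\eps=0$, locally uniformly on $|t|<r_0^2$.
\end{lemma}

\begin{proof}
The operator $L_\eps$ multiplies $x^jy^k$ by the denominator $d_{jk}$ in \eqref{eq:rec}. So \eqref{eq:rec} is equivalent to \eqref{eq:Phi} when $\langle\Phi\rangle=1$. Since $U$ has no constant term, $E(0)=0$ and \eqref{eq:rec} is a recursion in $j+k$.

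As $\nu$ is imaginary, $\Re d_{jk}\ge1$ for $j\ne k$. Thus $L_\eps^{-1}$ has norm at most $1$ on series with $\langle a\rangle=0$. For $r\le r_0$,
\begin{equation}\label{eq:U}
\|gU\|_r\le\frac{8r}{(1-r)^2(1-r^2)}<\frac15 .
\end{equation}
On the set $\{\langle\Phi\rangle=1,\ \|\Phi-1\|_r\le\frac12\}$ define
\[
T\Phi=1+L_\eps^{-1}\Big[\big(gU\Phi-\langle gU\Phi\rangle\big)-\langle gU\Phi\rangle(\Phi-1)\Big].
\]
Then $\|T\Phi-1\|_r\le\frac15\cdot\frac32\cdot\frac32<\frac12$, and $T$ has Lipschitz constant at most $\frac15(1+\frac12+\frac32)=\frac35$. Its fixed point solves \eqref{eq:rec} and obeys the stated bounds.

Let $\Phi_*$ be the fixed point at $\eps=0$, and let $r<r_0$. We have $|d_{jk}(\eps)^{-1}-d_{jk}(0)^{-1}|\le\eps k$, and $k(r/r_0)^k$ is bounded. Hence $\|T\Phi_*-\Phi_*\|_r=O(\eps)$, and so $\|\Phi-\Phi_*\|_r=O(\eps)$. The difference quotients of $E$ are therefore bounded in $\|\cdot\|_r$. They converge coefficientwise by \eqref{eq:rec}, hence locally uniformly. The same then holds for $F$.
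\end{proof}

From now on $g=l(l+1)$. Write $\Phi=\sum_k\Phi_k(x)t^k$. Each $\Phi_k$ is holomorphic on $0<|x|<r_0$. By \eqref{eq:Phi} the $\Phi_k$ solve a triangular system of linear differential equations whose only finite singular points are $x=0,1$. They therefore continue to $\{0<|x|\le1,\ x\ne1\}$.

\begin{lemma}\label{lem:gronwall}
The function $(1-x)^l\Phi_k(x)$ extends continuously to $0<|x|\le1$, $l\in(-\frac12,1)$, $\eps\in[0,1]$. Let $\rho<r_0^2$. For $(x,l)$ in a compact subset of $\{\rho<|x|\le1\}\times(-\frac12,1)$,
\[
|(1-x)^l\Phi_k(x)|\le C\,e^{C\eps k}\rho^{-k},
\]
with $C$ independent of $k$ and $\eps$.
\end{lemma}

\begin{proof}
For $a=\sum a_it^i$ put $|a|_k=\sum_{i\le k}|a_i|\rho^i$. Then $|ab|_k\le|a|_k|b|_k$ and $|t\partial_ta|_k\le k|a|_k$.

\smallskip\noindent\textbf{Step 1: Away from the puncture.}
On the circle $|x|=\sqrt\rho<r_0$, Lemma \ref{lem:contraction} gives $|\Phi|_k+|D\Phi|_k\le C$. On compact subsets of $\{\rho<|x|\le1,\ x\ne1\}$ we have $|gU-E|_k\le C$. Apply Gronwall's inequality along radial segments to
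\[
D^2\Phi=-2\nu D\Phi+(gU-E-\eps\,t\partial_t)\Phi .
\]
This gives $|\Phi|_k+|D\Phi|_k\le Ce^{C\eps k}$ on such subsets. Continuity in $(x,l,\eps)$ for $x\neq1$ follows from continuous dependence of solutions on parameters.

\smallskip\noindent\textbf{Step 2: Near the puncture.}
Let $x=e^{-s}$ with $\Re s\ge0$ and $0<|s|\le1$, and put $V=s^le^{-\nu s}\Phi$. Since $g=l(l+1)$, equation \eqref{eq:Phi} becomes
\[
(s^{-2l}V')'=s^{-2l}(W-\eps\,t\partial_t)V,\qquad
W=g\Big(\frac1{4\sinh^2(s/2)}-\frac1{s^2}+R\Big)+\nu^2-E,
\]
and $|W|_k\le C$. Integrating twice along the ray from $s_0=s/|s|$ gives
\[
V(s)=V(s_0)-N(s,s_0)V'(s_0)+\int_s^{s_0}N(s,\sigma)\,(W-\eps\,t\partial_t)V(\sigma)\,d\sigma,\qquad
N(s,\sigma)=\int_s^\sigma\Big(\frac{s'}\sigma\Big)^{2l}ds' .
\]
Here $|N|\le1/(2l+1)$; this is where $l>-\frac12$, that is $\alpha_0<2$, is used. Step 1 and Gronwall's inequality give $|V(s)|_k\le Ce^{C\eps k}$, which is the required bound. A single integration then gives $|V'(s)|_k\le C_k(1+|s|^{2l})$. As $2l>-1$, each coefficient of $V$ has a limit at $s=0$, locally uniformly in $(l,\eps)$.
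\end{proof}

Define
\[
\widehat\Phi(x,t)=\sum_k(1-x)^l\Phi_k(x)\,t^k,\qquad \fc(t)=\fc(t;l,\eps)=\widehat\Phi(1,t).
\]
By Lemma \ref{lem:gronwall}, on any compact subset of $\{|t|<r_0^2,\ |t|<|x|\le1,\ -\frac12<l<1\}$ this series converges uniformly for all small $\eps\ge0$. Its sum is holomorphic in $t$ and jointly continuous in $(x,t,l,\eps)$.

\begin{lemma}\label{lem:nonzero}
We have $\fc(t;l,0)\ne0$ for $|t|<r_0^2$ and $l\in(-\frac12,1)$.
\end{lemma}

\begin{proof}
The function $X=x^\nu\Phi$ is a nonzero solution of \eqref{eq:X}, whose exponents at $z=0$ are $-l<l+1$. Suppose that $\fc(t)=0$. Since $\wp$ is even, $X$ is then $z^{l+1}$ times an even holomorphic function near $0$. Hence $X(-\xi)=-e^{\ii\pi l}X(\xi)$ for $\xi\in(0,1)$, and so
\[
X(1-\xi)=-e^{\pi P_0/2+\ii\pi l}X(\xi).
\]
Using this twice gives $e^{\pi P_0+2\pi\ii l}=1$, so $l=0$. But for $l=0$ we have $\Phi=1$ and $\fc=1$.
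\end{proof}

\section{Semi-classical limit of the conformal blocks}\label{sec:limit}

We first identify both blocks, at fixed $\gamma$, with the functions just constructed.

\begin{proposition}\label{prop:factor}
Let $l$ lie in a compact subset of $(-\frac12,1)$, let $r<r_0$, and let $\gamma$ be small. For $|q|\le r$, with $F,\Phi,\fc$ evaluated at $(l,\eps)$,
\begin{align}
\cG^{-4l/\gamma}_{\gamma,P}(q)&=\frac{q^{1/12}}{\eta(q)}\;e^{F(t)/\eps}\;\frac{\fc(t)}{\fc(0)},\label{eq:factorG}\\
\psi_l(z,q)&=\frac{(2\pi)^we^{-\ii\pi l/2}\cA(-4l/\gamma)}{\fc(0)}\;q^{P^2/2}\,\eta^{2g/\eps}\,e^{F(t)/\eps}\,x^\nu\,\Phi(x,t).\label{eq:factorpsi}
\end{align}
The second identity holds for $z$ in a fixed compact set of the region $0\le\Im z<\Im\tau$, $z\notin\mathbb Z$.
\end{proposition}

\begin{proof}
The right sides are analytic in $q$ by Section \ref{sec:uniform}, so it suffices to treat small $q>0$.

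\smallskip\noindent\textbf{Step 1: Uniqueness for the BPZ equation.}
Define $\Psi$ from $\psi_l$ by \eqref{eq:Psi}. By Theorem \ref{thm:GRSS}(b) and periodicity, $\Psi=\sum_{n\ge0}\Psi_n(x)q^n$ with each $\Psi_n$ holomorphic on $0<|x|<1$.

Consider any nonzero series of this kind that solves $L_\eps\Psi=gU\Psi$. Its first nonzero coefficient satisfies
\[
\Big(D^2+2\nu D+\frac{\eps n}{2}-\frac{gx}{(1-x)^2}\Big)\Psi_n=0 .
\]
A single-valued solution is meromorphic at the regular singular point $x=0$. Its order $j\in\mathbb Z$ there satisfies $j^2+2\nu j+\eps n/2=0$, and taking real parts gives $j=n=0$. Thus for every solution $\Psi_0$ is regular at $0$, and the solution vanishes if $\Psi_0(0)=0$.

The series $e^{F/\eps}\Phi$ is a solution with value $1$ at $q=x=0$. Hence
\[
\Psi=C_\gamma\,e^{F/\eps}\Phi\qquad\text{for a constant }C_\gamma .
\]

\smallskip\noindent\textbf{Step 2: The limit at the puncture.}
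Put $\alpha'=-4l/\gamma$, and let $z\to0$ along the positive imaginary axis. From \eqref{eq:psi},
\[
\theta_1(z)^l\psi_l\longrightarrow\cW\;\EE\Big[\Big(\int_0^1\theta_1(\xi)^{2l}e^{\pi P_0\xi}M_q(d\xi)\Big)^{l/\eps}\Big]=\cW Z^{\alpha'}\cG^{\alpha'}_{\gamma,P}(q).
\]
This is dominated convergence. The inner integral is bounded by a constant times $\int\theta_1^{2l-\eps}dM_q$, which has finite mean. That suffices for $0\le l\le\eps$. For $l>\eps$ the bound is at most a constant times $M_q([0,1])$, and $l/\eps<1/\eps$. For $l<0$ the integrand has argument $O(\eps)$, so the modulus of the integral is at least a positive constant times $M_q([\frac14,\frac34])$, which has all negative moments.

Collecting exponents, with $\theta_1'(0)=2\pi\eta^3$, gives
\[
\cW Z^{\alpha'}=(2\pi)^w\cA(\alpha')\,q^{\frac{P^2}{2}-\frac1{12}}\,\eta^{1+3l+2g/\eps}.
\]
On the other hand $\theta_1(z)/(1-x)\to\ii\eta^3$, so Step 1 gives
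\[
\theta_1(z)^l\psi_l\longrightarrow C_\gamma\,e^{\ii\pi l/2}q^{\frac{P^2}{2}}\,\eta^{3l+2g/\eps}\,e^{F/\eps}\,\fc(t).
\]
So $\cG^{\alpha'}_{\gamma,P}$ is a constant multiple of $q^{1/12}\eta^{-1}e^{F/\eps}\fc$. The condition $\cG^{\alpha'}_{\gamma,P}(0)=1$ determines $C_\gamma$, and both identities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
Put $l_0=-\alpha_0/4\in(-\frac12,1)$, so that $l_0(l_0+1)=\alpha_0(\alpha_0-4)/16$.

\smallskip\noindent\textbf{Step 1: The one-point block.}
Take $l=l_0$ in \eqref{eq:factorG}. On $|q|\le r$ the function $\fc(t;l_0,\eps)$ converges uniformly to $\fc(t;l_0,0)$, which has no zeros by Lemma \ref{lem:nonzero}. So for small $\gamma$ the block has no zeros there. With the logarithm that vanishes at $q=0$, Lemma \ref{lem:contraction} gives
\[
\gamma^2\log\cG^\alpha_{\gamma,P}(q)=f(q)+O(\gamma^2),\qquad f(q):=4F(q^2)\big|_{l=l_0,\ \eps=0}.
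\]
At $\eps=0$ the recursion starts with $\Phi_{10}=g/(1+2\nu)$ and $\Phi_{01}=g/(1-2\nu)$. Thus $E=2g^2t/(1-4\nu^2)+O(t^2)$, which gives the coefficient in \eqref{eq:limit}.

\smallskip\noindent\textbf{Step 2: The deformed block.}
Now take $l=l_0+\eps/2$, so that $\psi_l=\psi^\alpha_{\gamma/2,P}$. Write \eqref{eq:factorpsi} as $\psi_l=e^{S(\eps)/\eps}\,e^{-\ii\pi l/2}\,\fc(0)^{-1}x^\nu\Phi$, where
\[
S(\eps)=\frac{P_0^2}{8}\log q+2g\log\eta+F+\eps w\log2\pi+\eps\log\cA(-4l/\gamma).
\]
By Lemma \ref{lem:contraction} and Appendix \ref{app:A}, $S$ has a right derivative at $\eps=0$, and $4S(0)=\phi$. Hence
\begin{equation}\label{eq:Gseries}
e^{-\phi/\gamma^2}\psi_l\longrightarrow\widetilde\Gamma=\frac{e^{S'(0)-\ii\pi l_0/2}}{\fc(0;l_0,0)}\;x^\nu\,\Phi\big|_{l=l_0,\ \eps=0}
\end{equation}
locally uniformly. This is a nonzero multiple of $X$, so it solves \eqref{eq:X}. Finally, differentiating \eqref{eq:phi} gives
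\begin{equation}\label{eq:dphi}
\frac{\pi\ii}{2}\partial_\tau\phi=-\tfrac14\pi^2P_0^2-2g\eta_1-4\pi^2E=\mathcal E ,
\end{equation}
which proves \eqref{eq:Lame}.
\end{proof}

\section{Integral formulas for the semi-classical limit}\label{sec:integral}

Here $q\in(0,r_0)$, $\eps=0$ and $l=-\alpha_0/4$. The density $\mu_q$ will be a multiple of $|X(1-\xi)|^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3)]
For $l=0$ we have $\Phi=1$ and $f=0$, and we take $\mu_q\propto e^{\pi P_0\xi}$. Assume $l\ne0$.

\smallskip\noindent\textbf{Step 1: Absence of zeros.}
Since $\overline{d_{kj}}=d_{jk}$, the recursion gives $\overline{\Phi_{kj}}=\Phi_{jk}$. So $E$ is real, and on the circle $|x|=q$, where $y=\bar x$, the function $\Phi$ is real and at least $\frac12$.

On $(0,1)$ equation \eqref{eq:X} has real coefficients, so $J=\Im(\overline XX')$ is constant. If $J=0$, then $\Phi$ is a constant multiple of a real function on $(0,1)$. This is impossible: $\Phi\sim\fc\,(1-x)^{-l}$ at both endpoints, and the two limiting arguments differ by $\pi l\notin\pi\mathbb Z$. Hence $J\ne0$, and $X$ has no zeros on $(0,1)$.

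With Lemma \ref{lem:nonzero}, this shows that $\widehat\Phi$ has no zeros on the circles $|x|=q$ and $|x|=1$, for any $l\in(-\frac12,1)$. It is continuous in $l$ and equals $1$ at $l=0$, so both winding numbers vanish. Therefore $\widehat\Phi$ has a continuous logarithm on $q\le|x|\le1$.

\smallskip\noindent\textbf{Step 2: The density.}
The function $\Lambda=\log\Phi+l\log\theta_1$ is continuous on $0\le\Im z\le\frac12\Im\tau$, and $\Lambda(z+1)=\Lambda(z)-\ii\pi l$. On $(0,1)$ we have $(\Im\Lambda)'=J/|X|^2$. Hence
\[
\mu_q(\xi)=-\frac{J}{\pi l\,|X(1-\xi)|^2}
\]
has constant sign and integral $1$. It is a probability density, comparable to $\theta_1(\xi)^{2l}$.

Compare $\Lambda$ with $\Lambda_1(z)=l\int_0^1\log\theta_1(z+\xi)\,\mu_q(\xi)\,d\xi$, which is continuous on the same closed strip. For $z\in(0,1)$,
\[
\Im\Lambda_1(z)=-\pi l\int_{1-z}^1\mu_q,\qquad\text{so}\qquad(\Im\Lambda_1)'=J/|X|^2 .
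\]
On $\Im z=\frac12\Im\tau$, both $\Im\Lambda$ and $\Im\Lambda_1$ equal $-\pi l\Re z$ plus a constant. So $\Lambda-\Lambda_1$ is periodic and holomorphic, with constant imaginary part on each boundary line. It is therefore constant, which is \eqref{eq:Gint}. Substituting \eqref{eq:Gint} into $\mu_q\propto|X(1-\xi)|^{-2}$ and using \eqref{eq:K} gives \eqref{eq:fixed}.

\smallskip\noindent\textbf{Step 3: The formula for $f$.}
Put $\sigma_n=\int_0^1e^{2\pi\ii n\xi}\mu_q\,d\xi-1$. By \eqref{eq:Gint} and \eqref{eq:logtheta},
\[
\omega:=D\log\Phi=-l\sum_{n\ge1}\frac{\sigma_nx^n-\overline{\sigma_n}\,y^n}{1-t^n}.
\]
Equation \eqref{eq:Phi} reads $D\omega+\omega^2+2\nu\omega=gU-E$. Its constant term in $x$ gives
\begin{equation}\label{eq:Esigma}
E=2l^2\sum_{n\ge1}\frac{t^n|\sigma_n|^2}{(1-t^n)^2}.
\end{equation}
For a probability density $\mu$ set
\[
\mathcal F(\mu,t)=\int_0^1\big(2l\log\theta_1(\xi)+\pi P_0\xi-\log\mu\big)\mu\,d\xi+\frac l2\iint K_q(\xi-\xi')\mu(\xi)\mu(\xi')\,d\xi\,d\xi'.
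\]
Equation \eqref{eq:fixed} says that $\mu_q$ is a critical point of $\mathcal F$. It also gives
\[
4l\,\mathcal F(\mu_q,t)=-\alpha_0\log\Xi_q+\frac{\alpha_0}{4}\int_0^1h_q\,\mu_q\,d\xi .
\]
The function $\widehat\Phi$ is holomorphic in $t$, and continuous and nonzero on $|x|=1$. So $\partial_t\log\mu_q$ is bounded and we may differentiate under the integrals. By criticality, only the explicit dependence on $t$ contributes. Using \eqref{eq:K} and $t\partial_tk_n=4t^n/(1-t^n)^2$, we get
\[
t\frac{d}{dt}\mathcal F(\mu_q,t)=2l\,t\partial_t\log(q^{1/6}\eta)+2l\sum_{n\ge1}\frac{t^n(|\sigma_n|^2-1)}{(1-t^n)^2}.
\]
Now $\sum_nt^n/(1-t^n)^2=-t\partial_t\log(q^{-1/12}\eta)$. With \eqref{eq:Esigma} and $t\partial_tf=4E$, this yields
\[
t\frac{d}{dt}\,4l\mathcal F(\mu_q,t)=t\partial_t\big(f+8l^2\log(q^{1/12}\eta^2)\big).
\]
Integrating gives \eqref{eq:fint}.
\end{proof}

\section{The non-autonomous elliptic Calogero--Moser model}\label{sec:CM}

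\begin{definition}
The equations of motion and the Hamiltonian of the model are
\begin{equation}\label{eq:CM}
v=2\pi\ii\,\frac{du}{d\tau},\qquad 2\pi\ii\,\frac{dv}{d\tau}=m^2\wp'(2u),\qquad H=v^2-m^2\wp(2u).
\end{equation}
The \emph{A-cycle monodromy} of a solution is the monodromy under $z\mapsto z+1$, in the strip, of
\begin{equation}\label{eq:Lax}
\partial_z\mathsf Y=\begin{pmatrix}v&m\,\mathsf x(2u,z)\\ m\,\mathsf x(-2u,z)&-v\end{pmatrix}\mathsf Y,\qquad
\mathsf x(\xi,z)=\frac{\theta_1(z-\xi)\,\theta_1'(0)}{\theta_1(z)\,\theta_1(\xi)} .
\end{equation}
\end{definition}

Equations \eqref{eq:CM} are the isomonodromy equations of \eqref{eq:Lax}, so the trace of this monodromy does not depend on $\tau$; see \cite{BDGT20} and \cite[Section 4]{BGG22}. Limits $\tau\to\tau_\star$ are taken along a ray.

\begin{proof}[Proof of Theorem \ref{thm:main}, part (4)]
Note that $0<m<\frac32$.

\smallskip\noindent\textbf{Step 1: Solutions with a zero at $\tau_\star$.}
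Along a solution, $dH/d\tau=-m^2(\partial_\tau\wp)(2u)$, which is bounded near $u=0$. So if $u\to0$, then $H$ has a finite limit $H_\star=H(\tau_\star)$. Moreover $(2uv)^2=4u^2(H+m^2\wp(2u))\to m^2$, so $2uv\to\mp m$. Near such a zero, \eqref{eq:CM} is equivalent to
\[
2\pi\ii\,\frac{d(u^2)}{d\tau}=\mp\sqrt{4u^2\big(H+m^2\wp(2u)\big)},\qquad\frac{dH}{d\tau}=-m^2(\partial_\tau\wp)(2u),
\]
where the root equals $m$ at $u=0$. The right sides are holomorphic in $(u^2,H,\tau)$. Hence each sign and each $H_\star\in\mathbb C$ occur for exactly one solution, up to $(u,v)\mapsto(-u,-v)$.

\smallskip\noindent\textbf{Step 2: Degeneration to the Lam\'e equation.}
Eliminate $\mathsf Y_2$ from \eqref{eq:Lax}, using $\mathsf x(\xi,z)\mathsf x(-\xi,z)=\wp(z)-\wp(\xi)$. This gives
\[
\mathsf Y_1''=\beta\,\mathsf Y_1'+\big(H+m^2\wp(z)-v\beta\big)\mathsf Y_1,\qquad
\beta=\partial_z\log\frac{\theta_1(z-2u)}{\theta_1(z)}=2u\big(\wp(z)+2\eta_1\big)+O(u^2).
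\]
As $\tau\to\tau_\star$, the coefficients converge uniformly on the line $\Im z=\frac12\Im\tau_\star$. The limit is $\mathsf Y_1''=(g\wp-\mathcal E_\star)\mathsf Y_1$, with
\[
g=m(m\pm1),\qquad \mathcal E_\star=-H_\star\mp2m\eta_1(\tau_\star).
\]
So this Lam\'e equation has the same A-cycle trace as the solution $u$. Its coupling $g\in[-4,4]$ is the value of $\alpha_0(\alpha_0-4)/16$ with $\alpha_0\mp2$ in place of $\alpha_0$.

\smallskip\noindent\textbf{Step 3: The accessory parameter.}
The trace equals $2\cosh(\pi P_0/2)$ exactly when the Lam\'e equation has a nonzero solution $x^\nu\Phi$ with $\Phi$ periodic. By \eqref{eq:X}, this means that
\[
E_\star=\frac1{4\pi^2}\Big(H_\star-2m^2\eta_1(\tau_\star)-\tfrac14\pi^2P_0^2\Big)
\]
is an eigenvalue of $gU-(D^2+2\nu D)$ on $L^2$ of the circle $|x|=|q_\star|$, where $q_\star=e^{\ii\pi\tau_\star}$. Condition \eqref{eq:branch} says that $|E_\star|<\frac12$.

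The operator $D^2+2\nu D$ is normal. It has the simple eigenvalue $0$, and its other eigenvalues have modulus at least $1$. By \eqref{eq:U}, $|gU|<\frac15$ on the circle. So as the perturbation $gU$ is switched on, no spectrum crosses $|E|=\frac12$, and the Riesz projection keeps rank one. There is thus exactly one eigenvalue in $|E|<\frac12$. By Lemma \ref{lem:contraction} it is $E(q_\star^2)$, taken at $\eps=0$.

Hence exactly one value of $H_\star$ satisfies the conditions of the theorem, and by Step 1 exactly one solution does. For it $\mathcal E_\star=\mathcal E$, and \eqref{eq:dphi} gives \eqref{eq:acc}.
\end{proof}

\appendix

\section{Elliptic functions}\label{app:ell}

We use $\eta=q^{1/12}\prod_{k\ge1}(1-t^k)$, $\eta_1=-2\pi\ii\,\partial_\tau\log\eta$ and
\[
\theta_1(z)=2q^{1/4}\sin\pi z\prod_{k\ge1}(1-t^k)(1-t^kx)(1-t^k/x),\qquad\theta_1'(0)=2\pi\eta^3 .
\]
On the strip $0<\Im z<\Im\tau$ we fix the logarithm
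\begin{equation}\label{eq:logtheta}
\log\theta_1(z)=\log(q^{1/6}\eta)+\frac{\ii\pi}{2}-\ii\pi z-\sum_{n\ge1}\frac{x^n+y^n}{n(1-t^n)} .
\end{equation}
It decreases by $\ii\pi$ under $z\mapsto z+1$. For $q>0$ its boundary values on $(0,1)$ are real. The Weierstrass function with periods $1,\tau$ is $\wp=-(\log\theta_1)''-2\eta_1=-4\pi^2U-2\eta_1$.

\section{The normalization constant}\label{app:A}

Let $b=\gamma/2$. By \cite[Proposition 6.4]{GRSS24}, after removing the phase that is included in the definition there,
\[
\cA(\alpha)=b^{\frac{\gamma\alpha}{4}}e^{-\frac{\pi\alpha P}{2}}\Gamma(1-b^2)^{\frac\alpha\gamma}\,
\frac{\Gamma_b(Q-\frac\alpha2)\,\Gamma_b(\frac1b+\frac\alpha2)\,\Gamma_b(Q-\frac\alpha2-\ii P)\,\Gamma_b(Q-\frac\alpha2+\ii P)}
{\Gamma_b(\frac1b)\,\Gamma_b(Q-\alpha)\,\Gamma_b(Q-\ii P)\,\Gamma_b(Q+\ii P)} .
\]
For $\Re a>0$ the double Gamma function is given by
\[
\log\Gamma_b(a)=\int_0^\infty\Big[\frac{e^{-a\sigma}-e^{-Q\sigma/2}}{(1-e^{-b\sigma})(1-e^{-\sigma/b})}-\frac{(Q/2-a)^2}{2}e^{-\sigma}+\frac{a-Q/2}{\sigma}\Big]\frac{d\sigma}{\sigma}.
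\]
Take $\alpha=-4l/\gamma$ with $l\in(-\frac12,1)$. Count the eight arguments $a$ with sign $+$ in the numerator and $-$ in the denominator. Then $\sum\pm a=0$, $\sum\pm a^2=2l$, and
\[
\sum\pm e^{-ab\sigma}=e^{-\sigma}(1-e^{-l\sigma})\Big[e^{l\sigma}(1-e^{-\eps\sigma})+2e^{-\eps\sigma}\Big(\cosh l\sigma-\cos\frac{P_0\sigma}{2}\Big)\Big].
\]
Rescale $\sigma\mapsto b\sigma$ in the integral. The identity $\int_0^\infty(e^{-\sigma}-e^{-b\sigma})\frac{d\sigma}{\sigma}=\log b$ cancels the power of $b$. Malmst\'en's formula $\log\Gamma(1-l)=\int_0^\infty\big(\frac{e^{l\sigma}-1}{e^\sigma-1}-le^{-\sigma}\big)\frac{d\sigma}{\sigma}$ accounts for the first term in the bracket. We obtain
\[
\eps\log\cA=\eps\log\Gamma(1-l)-l\log\Gamma(1-\eps)+\frac{\pi lP_0}{2}+2\int_0^\infty I_l(\sigma)\,\frac{\eps\sigma}{e^{\eps\sigma}-1}\,d\sigma,
\]
where
\[
I_l(\sigma)=\frac{(1-e^{-l\sigma})\big(\cosh l\sigma-\cos\frac{P_0\sigma}{2}\big)}{\sigma^2(e^\sigma-1)} .
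\]
Both $I_l$ and $\partial_lI_l$ are bounded near $0$ and decay exponentially, locally uniformly in $l\in(-\frac12,1)$. The function $s/(e^s-1)$ and its derivative are bounded on $[0,\infty)$. Hence $\eps\log\cA$ is $C^1$ in $(l,\eps)$ up to $\eps=0$. The constant in \eqref{eq:phi} is the limit of $4\eps(w\log2\pi+\log\cA)$, namely
\begin{equation}\label{eq:kappa}
\kappa(\alpha_0,P_0)=-\frac{\alpha_0(\alpha_0+4)}{6}\log2\pi-\frac{\pi\alpha_0P_0}{2}+8\int_0^\infty I_{-\alpha_0/4}(\sigma)\,d\sigma .
\end{equation}

\end{document}
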